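\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Law}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Sampling the invariant measure of a L\'evy driven SDE in high dimension: Optimal rates of convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best Wasserstein rate, uniform in the dimension $d$, at which the invariant measure of $dX_t=b(X_t)dt+dZ_t$ can be sampled from $n$ evaluations of a Lipschitz drift. If $Z$ is any subordinated Brownian motion with jumps, the optimal error is $\sqrt d\,n^{-3/2}$ up to a logarithmic factor. If $Z$ has independent $\alpha$-stable coordinates, it is of exact order $d^{1/\alpha}n^{-\min(3/2,\,1/2+1/\alpha)}$. One explicit scheme attains both rates. The lower bounds hold for all adaptive randomized algorithms, even when $b$ derives from a smooth potential with condition number $2$. In particular, $d^{o(1)}$ evaluations are known to suffice for such potentials under Brownian noise, whereas an arbitrarily small isotropic jump component makes an order $d^{1/3}$ necessary.
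\end{abstract}

\section{Introduction}

In \cite{Pan}, Panloup extended the rate analysis of the Lamberton--Pag\`es algorithm \cite{LP} to SDEs driven by a L\'evy process. He showed that weighted averages of an Euler scheme with decreasing step approach the invariant measure $\nu$ at the rate $n^{1/3}$, as they do for Brownian diffusions. He also described how the small jumps can slow down the schemes that one is able to simulate. These results concern given schemes, a fixed dimension and test functions in the range of the generator. They leave open the underlying question: \emph{what is the best rate that any algorithm can achieve, and do the jumps change it?} We answer it for the problem of sampling $\nu$ when the noise is additive,
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t,\qquad X_t\in\R^d,
\end{equation}
and is either isotropic or made of independent stable coordinates. The drift is only Lipschitz continuous, the cost is the number of its evaluations, and the constants do not depend on $d$.

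For stable noise, which is used in sampling and optimization \cite{Sim}, the available results are bounds for Euler schemes. Chen, Deng, Schilling and Xu \cite{CDSX} obtain the Wasserstein order $1-\epsilon$ for ${\cal C}^2$ drifts and rotation invariant noise. Decreasing steps, supercritical equations and independent coordinates are treated in \cite{CJXX}, \cite{CXZZ} and \cite{DZ}. Jump-adapted schemes reach high weak orders on a finite horizon when the data are smooth \cite{KOT}. To our knowledge, no lower bound valid for all algorithms was known for this sampling problem in the presence of jumps.

Much more is known when $Z$ is Brownian and $b=-\nabla U$ with $U$ strongly convex. Chen, Chewi, Lu and Zhang \cite{CCLZ} use reversibility to prove that Heun's scheme has Wasserstein bias $O(\sqrt d\,\gamma^{3/2})$ for the step $\gamma$. For condition number $2$ and a known minimizer, it is shown in \cite{OAI} that $d^{o(1)}$ evaluations give a total variation error of $1/10$. The best known lower bound in that setting is $\exp(c\log^{1/3}d)$ \cite{ZS}.

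Our first result (Theorem \ref{upper}) concerns the randomized midpoint scheme of Shen and Lee \cite{SL}, run on a grid adapted to the noise. For every subordinated Brownian motion, its Wasserstein error is $\sqrt d\,n^{-3/2}$ up to logarithms. This needs no gradient structure, no smoothness and no ellipticity, and the activity of the small jumps has no effect on the exponent. For independent $\alpha$-stable coordinates, the exponent is $3/2$ when $\alpha\le1$ and then decreases to $1$ as $\alpha\to2$.

Our second result (Theorem \ref{lower}) is that, as soon as the noise jumps, no algorithm can improve these exponents, even on smooth potentials with condition number $2$. Thus the jumps do change the problem: Brownian motion is the only isotropic noise for which the theorem of \cite{OAI} holds. For rotation invariant stable noise of index $\alpha\in(1,2)$, we also show that the cost of sampling in total variation is $d^{1/3}$ up to logarithms (Theorem \ref{tv}).

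Let us indicate what the proofs borrow. Conditioning on the subordinator is a standard device (see \cite{Zha}). The principle that Gaussian noise absorbs centered discretization errors is used in \cite{SN} and \cite{CCLZ}, the latter also relying on Malliavin calculus and on a transport interpolation. In our setting the noise may vanish on whole time intervals and the process is not reversible. We therefore show that the accumulated quadrature error is almost unpredictable from the current state, by combining an entropy bound with a summation by parts. The lower bounds use Bakhvalov's random signs \cite{Bak} and Assouad's method (see \cite{Tsy}). The exponent $3/2$ is the optimal one for randomized solvers of Lipschitz ODEs \cite{HM,Dau}; see also \cite{CLW} for a pathwise lower bound for kinetic Langevin dynamics. A sampler, however, is not required to follow a path. The new point is that the jumps force a quadrature problem into the invariant measure itself.

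\medskip
\noindent We use the following notation.\\
$\bullet$ $|\cdot|$ is the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix, $\|\cdot\|$ is the operator norm, and $\|Y\|_2=(\E|Y|^2)^{1/2}$. The transpose of $A$ is $A^*$.\\
$\bullet$ For $p>0$, $\W_p(\mu,\mu')=\inf(\E|Y-Y'|^p)^{1/p}$, the infimum being over all couplings. Then $\W_p^{p\wedge1}$ is a distance and $\W_p^p$ is jointly convex. We set $\TV(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$.\\
$\bullet$ Positive constants $c$, $C$ may change from line to line. They never depend on $d$ or $n$.

\medskip
Section \ref{setting} describes the noises, the assumptions and the scheme. The main results are stated in Section \ref{main} and proved in Sections \ref{proofupper} and \ref{prooflower}. Section \ref{additional} deals with total variation.

\section{Setting and background}\label{setting}

We consider two families of noises, each with a natural scale $\sigma_d$ and a moment order $p$.

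\medskip
\noindent\textbf{Noise (I): isotropic.} $Z_t=B_{S_t}$, where $B$ is a standard Brownian motion in $\R^d$ and $S$ is an independent subordinator whose law does not depend on $d$. We set $\sigma_d=\sqrt d$ and assume $\E S_1^{p/2}<\infty$ for a fixed $p\in(0,2]$. This family contains Brownian motion, the rotation invariant stable, relativistic stable, variance gamma and normal inverse Gaussian processes, compound Poisson processes with isotropic Gaussian jumps, and their sums.

\medskip
\noindent\textbf{Noise (C): independent coordinates.} The coordinates of $Z$ are i.i.d.\ standard symmetric $\alpha$-stable processes, $\alpha\in(0,2)$. We set $\sigma_d=d^{1/\alpha}$ and fix $p\in(0,\alpha)$. By scaling, $S_t:=\sigma_d^{-2}\sum_{s\le t}|\Delta Z_s|^2$ is an $\alpha/2$-stable subordinator whose law does not depend on $d$. Given $S$,
\begin{equation}\label{series}
Z_t=\sigma_d\sum_{s\le t}\sqrt{\Delta S_s}\,\vartheta_s ,
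\end{equation}
where the $\vartheta_s$ are independent and uniform on the $2d$ signed basis vectors.

\medskip
In both cases, given $S$, the process $Z$ has independent centered increments and
\begin{equation}\label{condvar}
\E\big[|Z_t-Z_s|^2\,\big|\,S\big]=\sigma_d^2\,(S_t-S_s),\qquad s\le t.
\end{equation}
Let $(P_t)$ be the semigroup of \eqref{sde}. We assume that, for some positive $L$, $K$ and $a$,
\begin{align*}
&\textbf{Assumption (L):}&& b\text{ is $L$-Lipschitz and }|b(0)|\le L\sigma_d,\\
&\textbf{Assumption (E):}&& \W_p(\delta_xP_t,\delta_{x'}P_t)\le Ke^{-at}|x-x'|\quad\text{for all }x,x',t.
\end{align*}
Assumption (E) holds with $K=1$ if $\langle b(x)-b(x'),x-x'\rangle\le-a|x-x'|^2$. For isotropic stable noise with $\alpha>1$ and $p=1$, it also holds for drifts that are contractive only at large distances \cite{Wan}, with constants that may then depend on $d$.

By the fixed point theorem, \eqref{sde} has a unique invariant probability $\nu$. Choose $T$ such that $P_T$ halves the distance $\W_p^{p\wedge1}$. Then $\W_p(\nu,\delta_0)\le C\W_p(\delta_0P_T,\delta_0)$, so that Gronwall's lemma and \eqref{condvar} give
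\begin{equation}\label{momnu}
\W_p(\nu,\delta_0)\le C\sigma_d .
\end{equation}

\noindent\textbf{The scheme on a unit interval.} Let $n\ge2$. Given $S$, let $0=t_0<t_1<\dots$ be the subdivision of $[0,1]$ formed by the points $j/n$ for $j\le n$, the times $\inf\{t:S_t\ge jS_1/n\}$ for $j<n$, and the times of the $n$ largest jumps of $S$ on $[0,1]$ (all of them if there are fewer). It has at most $3n$ intervals, and
\begin{equation}\label{grid}
\gamma_k:=t_k-t_{k-1}\le 1/n,\qquad S_{t_k-}-S_{t_{k-1}}\le S_1/n .
\end{equation}
Let $(\tau_k)$ be i.i.d.\ uniform on $[0,1]$ and independent of $(S,Z)$. Starting from $\bar X_0=x$, set
\begin{equation}\tag{\textbf{M}}
\begin{aligned}
\bar X_k'&=\bar X_{k-1}+\tau_k\gamma_k\,b(\bar X_{k-1})+Z_{t_{k-1}+\tau_k\gamma_k}-Z_{t_{k-1}},\\
\bar X_k&=\bar X_{k-1}+\gamma_k\,b(\bar X_k')+Z_{t_k}-Z_{t_{k-1}}.
\end{aligned}
\end{equation}
We write $\bar X$ for the last iterate and $Q_n(x,\cdot)$ for its law. At most $6n$ values of $b$ are used.

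\medskip
\noindent\textbf{The decreasing step procedure.} Let $T=\lceil(2/a)\log n\rceil$ and
\begin{equation}\label{nun}
\bar\nu_n=\delta_0Q_{n_1}\cdots Q_{n_T},\qquad n_j=n_0\vee\big\lceil n/(T+1-j)^2\big\rceil ,
\end{equation}
where $n_0$ is a constant fixed in Subsection \ref{synthesis}. A draw from $\bar\nu_n$ costs at most $Cn$ evaluations of $b$.

\medskip
\noindent\textbf{General algorithms.} For the lower bounds we take $b=-\nabla U$ with $U$ in
$$\mathcal U_d=\big\{U\in{\cal C}^\infty(\R^d):\ \nabla U(0)=0,\ \tfrac23I\le D^2U\le\tfrac43I\big\}.$$
These drifts satisfy (L) and (E) with $L=4/3$, $K=1$ and $a=2/3$. An \emph{algorithm with $n$ queries} chooses at most $n$ points, adaptively and at random. At each of them it receives $U$ and all its derivatives. It then returns a point of $\R^d$, whose law we denote by $\hat\nu$. It knows the law of $Z$, and all its other operations are free.

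\section{Main results}\label{main}

We set
$$\delta_n=n^{-3/2}(\log n)^{5/2}\ \text{ for Noise (I)},\qquad \delta_n=n^{-r(\alpha)},\quad r(\alpha)=\min\Big(\frac32,\frac12+\frac1\alpha\Big)\ \text{ for Noise (C)}.$$

\begin{theorem}\label{upper}
Assume \textnormal{(L)} and \textnormal{(E)}. There exist $n_0$ and $C$, depending only on $L$, $K$, $a$, $p$ and the law of $S$, such that for all $d\ge1$ and $n\ge2$,
$$\W_p(\bar\nu_n,\nu)\le C\sigma_d\,\delta_n .$$
\end{theorem}

\begin{theorem}\label{lower}
There exists $c>0$, depending only on $p$ and the law of $S$, such that the following holds for every algorithm with $n\ge1$ queries.\\
(a) Consider Noise \textnormal{(C)}, or Noise \textnormal{(I)} with a subordinator whose L\'evy measure is not zero. If $n\le c\,d^{1/3}$, there is $U\in\mathcal U_d$ for which
$$\TV(\hat\nu,\nu)\ge\tfrac13\qquad\text{and}\qquad\W_p(\hat\nu,\nu)\ge c\,\sigma_d\,n^{-3/2}.$$
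(b) Consider Noise \textnormal{(C)} with $\alpha\in(1,2)$. If $n\le c\,d^{2/(4+\alpha)}$, there is $U\in\mathcal U_d$ for which
$$\TV(\hat\nu,\nu)\ge\tfrac13\qquad\text{and}\qquad\W_p(\hat\nu,\nu)\ge c\,\sigma_d\,n^{-1/2-1/\alpha}.$$
\end{theorem}

The two theorems match. Fix $L\ge4/3$, $K\ge1$ and $a\le2/3$, and define the dimension-free minimax error
$$\mathcal E_n=\sup_{d\ge1}\ \inf\ \sup_b\ \W_p(\hat\nu,\nu)/\sigma_d .$$
Here the infimum is over the algorithms using $n$ evaluations of $b$, and $b$ ranges over the drifts satisfying (L) and (E). Then
\begin{align*}
c\,n^{-3/2}&\le\mathcal E_n\le C\,n^{-3/2}(\log n)^{5/2}&&\text{for every Noise (I) with jumps,}\\
c\,n^{-r(\alpha)}&\le\mathcal E_n\le C\,n^{-r(\alpha)}&&\text{for Noise (C) and every }\alpha\in(0,2).
\end{align*}
For Noise (I) with jumps, the answer is also sharp in each dimension: if $1\le\varepsilon\le c\sqrt d$, the number of evaluations needed to reach $\W_p\le\varepsilon$ is $d^{1/3}\varepsilon^{-2/3}$ up to logarithms.

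\medskip
\noindent\textbf{Particular case.} If $S_t=t$, Scheme (M) is the usual randomized midpoint method. Theorem \ref{upper} gives $\W_2\le\varepsilon$ with $d^{1/3}\varepsilon^{-2/3}$ evaluations up to logarithms, and its proof also applies to constant steps. The best bound recorded in \cite[Table 1]{CCLZ} for this method is $d^{1/2}\varepsilon^{-1}$, for strongly convex potentials \cite{HBE}. It is shown in \cite{CCLZ} that the constant step method needs an order $d^{1/3}$ of steps. Its exponent in $d$ is therefore $1/3$.

\begin{remark}
When $p\ge1$, Theorem \ref{upper} bounds $|\bar\nu_n(f)-\nu(f)|$ for all Lipschitz $f$ at once, and no Poisson equation has to be solved. Theorem \ref{lower} is about sampling, and makes no claim on the estimation of a single integral $\nu(f)$. State-dependent noise coefficients, which are allowed in \cite{Pan}, are not covered here.
\end{remark}

\begin{remark}
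Our cost does not include the simulation of $Z$. For Noise (I), it is enough to be able to simulate the scalar increments of $S$. Indeed, replacing $Z_t$ by $Z_{\lfloor n^3t\rfloor/n^3}$ changes $X_1$ by at most $C\sqrt{dS_1}\,n^{-3/2}$ in $L^2$ given $S$, by \eqref{condvar} and Gronwall's lemma. Since Proposition \ref{block} below holds for every path of $S$, the rate is unchanged. The procedure then uses $O(n^3)$ scalar increments and operations to build the grids, and $O(n)$ operations on vectors.
\end{remark}

\section{Proof of Theorem \ref{upper}}\label{proofupper}

The main step is the following estimate on a unit interval. We denote by $S_1^{(n)}$ the variable $S_1$ minus the $n$ largest jumps of $S$ on $[0,1]$.

\begin{prop}\label{block}
Let $b$ be $L$-Lipschitz, let $X_0=\bar X_0=x$, and fix a path of $S$. Conditionally on this path, and with $C$ depending only on $L$:\\
(a) for both noises, $\|\bar X-X_1\|_2\le Cn^{-3/2}\big(\sigma_d\sqrt{S_1}+|b(x)|\big)+Cn^{-1}\sigma_d\sqrt{S_1^{(n)}}$;\\
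(b) for Noise \textnormal{(I)}, $\W_2\big(\Law(\bar X),\Law(X_1)\big)\le Cn^{-3/2}(\log n)^{5/2}\big(\sqrt{dS_1}+|b(x)|\big)$.
\end{prop}

We first decompose the error (Lemma \ref{strong}) and state the key estimate (Lemma \ref{key}). Proposition \ref{block} and Theorem \ref{upper} are deduced in Subsection \ref{synthesis}. Lemma \ref{key} is proved in Subsection \ref{proofkey}.

\subsection{Decomposition of the error}

The path of $S$ is now deterministic. Dividing $X$ and $Z$ by $\lambda>0$ replaces $b$ by $b(\lambda\,\cdot)/\lambda$, which is still $L$-Lipschitz. We take $\lambda=\sqrt{S_1}$, or let $\lambda\to0$ at the end if $S_1=0$. We may thus assume $S_1\le1$, and we set
$$h=1/n,\qquad M=\sigma_d+|b(x)|.$$

We cut the evolution into \emph{cells} $k=1,\dots,m$, numbered chronologically. Each interval $[t_{i-1},t_i)$ is a cell. The jump at $t_i$ is a further cell, of duration zero. For Noise (I) this jump is Gaussian, and we split it into independent pieces of variance at most $h$ per coordinate, each being a cell of duration zero. In all cases $m\le7n$.

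From now on, $\gamma_k$ is the duration of cell $k$. During this cell $S$ goes from $s_{k-1}$ to $s_k$, and we set $v_k=s_k-s_{k-1}$. By \eqref{grid}, $v_k\le h$ if $\gamma_k>0$. For Noise (I), $v_k\le h$ for all $k$. Let $\Delta_k$ be the increment of $Z$ over cell $k$, and $Z_k(u)$ its increment after a fraction $u$ of the duration. For Noise (I),
$$\Delta_k=B_{s_k}-B_{s_{k-1}},\qquad Z_k(u)=B_{w_k(u)}-B_{s_{k-1}},$$
where $w_k:[0,1)\to[s_{k-1},s_k]$ is nondecreasing. In this notation, the exact solution is given by $Y_0=x$ and
$$Y_k(u)=Y_{k-1}+\gamma_k\int_0^ub(Y_k(u'))du'+Z_k(u),\qquad Y_k=Y_{k-1}+\gamma_k\int_0^1b(Y_k(u))du+\Delta_k ,$$
so that $Y_m=X_1$. Let $\tau=(\tau_k)$ consist of one uniform variable per cell. The quadrature errors along the exact solution are
$$e_k=\gamma_k\Big(b(Y_k(\tau_k))-\int_0^1b(Y_k(u))du\Big),\qquad R_j=\sum_{k\le j}e_k .$$
Given the noise, $e_k$ is a centered function of $\tau_k$ alone. Hence the $e_k$ are orthogonal in $L^2$, and they remain so under any linear operation acting only on the noise. We refer to this property as \emph{orthogonality}.

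We now interpolate between the exact solution and the scheme. For $\theta\in[0,1]$, set
$$F_k(z,u)=b\big(z+u\gamma_kb(z)+Z_k(u)\big),\qquad F_k^\theta(z)=(1-\theta)\int_0^1F_k(z,u)du+\theta F_k(z,\tau_k).$$
These maps are $C$-Lipschitz in $z$. Let $(N_k)$ be standard Gaussian vectors, independent of each other and of everything else, and define $X_0^\theta=x$ and
\begin{equation}\label{interp}
X_k^\theta=X_{k-1}^\theta+\gamma_kF_k^\theta(X_{k-1}^\theta)+\Delta_k+h^2N_k,\qquad
R_j^\theta=\sum_{k\le j}\gamma_k(F_k^1-F_k^0)(X_{k-1}^\theta).
\end{equation}
The small noise $h^2N_k$ is needed only in Lemma \ref{smooth}.

\begin{lemma}\label{strong}
(a) For every set $\mathcal K$ of cells, $\sum_{k\in\mathcal K}\|e_k\|_2^2\le Ch^3M^2+Ch^2\sigma_d^2\sum_{k\in\mathcal K,\,\gamma_k>0}v_k$. In particular, $\|R_j\|_2\le\|R_m\|_2\le ChM$.\\
(b) $\|X_k^\theta-Y_k\|_2\le C(h^{3/2}M+\theta\|R_m\|_2)$, and $\|X_m^1-\bar X\|_2\le Ch^{3/2}M$.\\
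(c) $\|R_j^\theta-R_j\|_2\le Ch^{3/2}M$.
\end{lemma}

\begin{proof}
By Gronwall's lemma and \eqref{condvar}, $\|b(Y_k(u))\|_2\le CM$. Hence $\|Y_k(u)-Y_{k-1}\|_2\le CM\gamma_k+\sigma_d\sqrt{v_k}$, and $\|e_k\|_2\le C\gamma_k(M\gamma_k+\sigma_d\sqrt{v_k})$. Since $\gamma_k\le h$ and $\sum\gamma_k=1$, this gives (a). For $\gamma_k>0$, it also gives
\begin{equation}\label{stage}
\|b(Y_k(u))-F_k(Y_{k-1},u)\|_2\le L^2\gamma_k\int_0^1\|Y_k(u')-Y_{k-1}\|_2\,du'\le Ch^{3/2}M .
\end{equation}
Moreover $\|h^2\sum_{i\le k}N_i\|_2\le Ch^{3/2}\sqrt d\le Ch^{3/2}M$. Therefore
$$X_k^\theta-Y_k=\sum_{i\le k}\gamma_i\big(F_i^\theta(X_{i-1}^\theta)-F_i^\theta(Y_{i-1})\big)+\theta R_k+r_k,\qquad\|r_k\|_2\le Ch^{3/2}M,$$
and the discrete Gronwall lemma yields the first bound of (b). The second one follows in the same way, because (M) is \eqref{interp} with $\theta=1$ and without the $N_k$.

Finally, $R^\theta-R$ is a martingale for the filtration generated by the whole noise and $\tau_1,\dots,\tau_j$. By (b) and \eqref{stage}, its $k$-th increment has norm at most $C\gamma_khM$. As $\sum\gamma_k^2\le h$, we obtain (c).
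\end{proof}

In general $R_j$ is really of order $hM$. The next lemma shows that only a much smaller part of it can be read from the state of the chain.

\begin{lemma}\label{key}
Consider Noise \textnormal{(I)}. Assume that $b$ is smooth with bounded derivatives and that the $w_k$ are step functions. Then, for all $j$ and $\theta$, with $C$ depending only on $L$,
$$\big\|\E[R_j\,|\,X_j^\theta,\tau]\big\|_2\le CMh^{3/2}(\log n)^{5/2}.$$
\end{lemma}

\subsection{Synthesis and proof of Theorem \ref{upper}}\label{synthesis}

\noindent$\bullet$ \textbf{Proof of Proposition \ref{block}.} Since $\sum_{\gamma_k>0}v_k\le S_1^{(n)}$, assertion (a) follows from Lemma \ref{strong}(a) and (b) with $\theta=1$.

For (b), we mollify $b$ and approximate each $w_k$ by nondecreasing step functions, keeping the $\gamma_k$ and $s_k$ fixed. Both $Y_m$ and $\bar X$ converge in $L^2$, so we may work under the assumptions of Lemma \ref{key}. By Lemma \ref{strong}(b), it suffices to compare the laws of $X_m^0$ and $X_m^1$.

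Fix $\tau$. The laws of $X_m^\theta$ solve the continuity equation in $\theta$ with velocity $\E[\partial_\theta X_m^\theta|X_m^\theta,\tau]$. The $\W_2$-speed of such a curve is at most the $L^2$-norm of its velocity \cite[Theorem 8.3.1]{AGS}. Averaging over $\tau$, we get
\begin{equation}\label{BB}
\W_2\big(\Law(X_m^0),\Law(X_m^1)\big)\le\int_0^1\big\|\E[\partial_\theta X_m^\theta\,|\,X_m^\theta,\tau]\big\|_2\,d\theta .
\end{equation}
Set $A_k=\gamma_kDF_k^\theta(X_{k-1}^\theta)$ and $J_{k,j}=(I+A_j)\cdots(I+A_{k+1})$, with $J_{j,j}=I$. Then
\begin{equation}\label{jac}
\|A_k\|\le C\gamma_k,\qquad\|J_{k,j}\|\le C,\qquad J_{k-1,j}-J_{k,j}=J_{k,j}A_k .
\end{equation}
Differentiating \eqref{interp} and summing by parts,
$$\partial_\theta X_m^\theta=\sum_{k=1}^mJ_{k,m}(R_k^\theta-R_{k-1}^\theta)=R_m^\theta+\sum_{k=1}^mJ_{k,m}A_kR_{k-1}^\theta .$$
With $\tau$ fixed, we test this identity against a vector field $g(X_m^\theta)$ of $L^2$-norm $1$. By the Markov property, the conditional expectation of $A_k^*J_{k,m}^*g(X_m^\theta)$ given the first $k-1$ cells is a function of $X_{k-1}^\theta$. Its $L^2$-norm is at most $C\gamma_k$. Taking the supremum over $g$, then the $L^2$-norm in $\tau$, we find
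$$\big\|\E[\partial_\theta X_m^\theta|X_m^\theta,\tau]\big\|_2\le\big\|\E[R_m^\theta|X_m^\theta,\tau]\big\|_2+C\sum_{k=1}^m\gamma_k\big\|\E[R_{k-1}^\theta|X_{k-1}^\theta,\tau]\big\|_2 .$$
Lemma \ref{strong}(c), Lemma \ref{key} and \eqref{BB} now give (b).\hfill$\square$

\medskip
\noindent$\bullet$ \textbf{Proof of Theorem \ref{upper}.} The subordinator is random again. For Noise (C), its ranked jumps on $[0,1]$ are distributed as $(c\,\Gamma_i^{-2/\alpha})_{i\ge1}$, where the $\Gamma_i$ are the arrival times of a standard Poisson process. For $i>2/\alpha$ we have $\E\Gamma_i^{-2/\alpha}\le Ci^{-2/\alpha}$. Hence $\E S_1^{(n)}\le Cn^{1-2/\alpha}$ when $n>2/\alpha$; for smaller $n$ we use $S_1^{(n)}\le S_1$.

Let $q=p\wedge1$ and $\mathsf d=\W_p^q$. We raise the bounds of Proposition \ref{block} to the power $p$ and integrate over $S$ and $x$. With (L) and \eqref{momnu}, this gives for both noises
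$$\mathsf d(\mu Q_n,\mu P_1)\le C\delta_n^q\big(\sigma_d^q+\mathsf d(\mu,\nu)\big).$$
Let $E_j=\mathsf d(\delta_0Q_{n_1}\cdots Q_{n_j},\nu)$. Replacing the kernels $Q_{n_i}$ by $P_1$ one at a time and using (E), we obtain
\begin{equation}\label{rec}
E_j\le Ce^{-aqj}\sigma_d^q+C\sum_{i=1}^je^{-aq(j-i)}\delta_{n_i}^q\,(\sigma_d^q+E_{i-1}).
\end{equation}
Choose $n_0\ge2$ such that $C\sup_{n'\ge n_0}\delta_{n'}^q\le(1-e^{-aq})/2$. By induction, $\sup_jE_j\le C\sigma_d^q$. Moreover $\delta_{n_i}\le C(T+1-i)^3\delta_n$ and $e^{-aT}\le n^{-2}$. Inserting these bounds in \eqref{rec} with $j=T$ gives $E_T\le C(\sigma_d\delta_n)^q$.\hfill$\square$

\subsection{Proof of Lemma \ref{key}}\label{proofkey}

Let $(\F_r)$ be the filtration of $B$, and set $\omega=Mh^{3/2}\sqrt{\log n}$. We first show that the future quadrature errors have a small conditional mean.

\begin{lemma}\label{entropy}
For every $r\ge0$, $\ \sum_{k:\,s_k\ge r}\big\|\E[e_k|\F_r,\tau]\big\|_2^2\le C\omega^2$.
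\end{lemma}

\begin{proof}
The cells with $s_k\ge r$ and $s_{k-1}<r+h$ have total variance at most $3h$, so they are covered by Lemma \ref{strong}(a). It remains to treat the cells $k\ge k_*$, where $k_*$ is the first index with $s_{k_*-1}\ge r+h$.

We work conditionally on $\F_r$. Since the $w_k$ are step functions, the law of the exact solution evolves through finitely many moves of two kinds: transport by the flow of $b$, and convolution by a Gaussian law $\mathcal N(0,wI)$. Let $\mathcal H(\mu)=-\int\mu\log\mu$ be the entropy. We use three classical facts (see \cite[Chapter 17]{CT} for de Bruijn's identity and the entropy power inequality).
\begin{itemize}
\item[(i)] A transport of duration $t$ changes $\mathcal H$ by at most $Ldt$ in absolute value, because $|\mathrm{div}\,b|\le Ld$.
\item[(ii)] A convolution by $\mathcal N(0,wI)$ increases $e^{2\mathcal H/d}$ by at least $2\pi ew$. This is the entropy power inequality.
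\item[(iii)] If this convolution increases $\mathcal H$ by $\eta$, it moves the law by at most $\sqrt{w\eta/2}$ for $\W_2$. Indeed, let $\mathcal I$ be the Fisher information along the heat flow. The $\W_2$-speed is at most $\sqrt{\mathcal I}/2$, and $\mathcal H'=\mathcal I/2$ by de Bruijn's identity. The Cauchy--Schwarz inequality concludes.
\end{itemize}
By (i) and (ii), the conditional entropy of $Y_{k_*-1}$ is at least $\frac d2\log(ch)$. The conditional covariance of $Y_m$ has trace at most $Cd$, as one sees by comparing $Y_m$ with the solution driven by $B_{\cdot\wedge r}$. Its conditional entropy is therefore at most $Cd$. Let $\eta_k\ge0$ be the entropy gained in the convolutions of cell $k$. Using (i) once more,
$$\sum_{k\ge k_*}\eta_k\le Cd\log n .$$
By (iii) and the Cauchy--Schwarz inequality, the conditional laws of the $Y_k(u)$, $u\in[0,1)$, form a set of $\W_2$-diameter at most $\sqrt{v_k\eta_k}+\gamma_k\beta_k$, where $\beta_k^2=\int_0^1\E[|b(Y_k(u))|^2|\F_r]du$. Since $b$ is $L$-Lipschitz,
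$$\big|\E[e_k|\F_r,\tau]\big|^2\le2L^2\gamma_k^2(v_k\eta_k+\gamma_k^2\beta_k^2)\le Ch^3(\eta_k+\gamma_k\beta_k^2).$$
We sum over $k\ge k_*$ and use $\E\beta_k^2\le CM^2$ and $d\le M^2$.
\end{proof}

For fixed $\tau$, write the It\^o representation $e_k=\E[e_k|\tau]+\int_0^{s_k}\zeta_r^k\,dB_r$. The process $\zeta^k$ is matrix valued, and we set $\zeta_r^k=0$ for $r>s_k$. We fix $j$ and let $\zeta=\sum_{k\le j}\zeta^k$.

\begin{lemma}\label{kernel}
For every interval $I=(r,r']\subset[0,1]$, $\ \big\|\int_I\zeta_t\,dt\big\|_2\le C\omega\log n\,\sqrt{|I|}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and It\^o's isometry, $\|\int_I\zeta^k\|_2^2\le|I|\,\|\E[e_k|\F_{r'},\tau]\|_2^2$. Lemma \ref{entropy} then gives
\begin{equation}\label{future}
\sum_{k:\,s_k>r'}\Big\|\int_I\zeta^k\Big\|_2^2\le C\omega^2|I| .
\end{equation}
The cells with $s_k\le r$ do not contribute. By orthogonality, it remains to bound
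$$\Lambda(I)=\Big(\frac1{|I|}\sum_{k:\,s_k\in I}\Big\|\int_I\zeta^k\Big\|_2^2\Big)^{1/2}.$$
If $|I|\le h$, the cells in this sum have total variance at most $2h$, and $\Lambda(I)\le C\omega$ by Lemma \ref{strong}(a). Otherwise, let $I_1$ and $I_2$ be the left and right halves of $I$. If $s_k\in I_1$, then $\int_I\zeta^k=\int_{I_1}\zeta^k$. If $s_k\in I_2$, then $\int_I\zeta^k=\int_{I_2}\zeta^k+\int_{I_1}\zeta^k$, and the last terms are controlled by \eqref{future} applied to $I_1$. Minkowski's inequality yields
$$\Lambda(I)\le\max\big(\Lambda(I_1),\Lambda(I_2)\big)+C\omega .$$
At most $\lceil\log_2n\rceil$ halvings bring us back to the first case.
\end{proof}

The next lemma is a dimension-free smoothing estimate for the chain \eqref{interp}. We drop the superscript $\theta$ and set $\G_k=\F_{s_k}\vee\sigma(N_1,\dots,N_k)$. Let $\mathcal D$ be the Malliavin derivative with respect to $B$. For $r\in(s_{k-1},s_k]$ and $i\ge k$, the chain rule gives
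\begin{equation}\label{mall}
\mathcal D_rX_i=J_{k,i}\,(I+\tilde A_r),\qquad\|\tilde A_r\|\le L\gamma_k\le Lh .
\end{equation}
We recall the duality formula $\E\langle\Phi,\int\chi_r\,dB_r\rangle=\E\int\langle\mathcal D_r\Phi,\chi_r\rangle dr$, valid for $\Phi\in\mathbb D^{1,2}$ and $\chi$ adapted and square integrable \cite[Section 1.3]{Nua}.

\begin{lemma}\label{smooth}
Fix $\tau$ and let $g\in{\cal C}_c^\infty(\R^d,\R^d)$ satisfy $\|g(X_j)\|_2\le1$. For $k\le j$, let $G_k(z)$ be the expectation of $g(X_j)$ for the chain restarted from $X_k=z$. If $s_j-s_k\ge8h$, then
$$\|DG_k(X_k)\|_2\le C(s_j-s_k)^{-1/2}.$$
\end{lemma}

\begin{proof}
Set $\lambda_i=\|DG_i(X_i)\|_2$ and $z_i=\|G_i(X_i)-G_{i-1}(X_{i-1})\|_2$. Since $G_i(X_i)$ is a martingale, $\sum z_i^2\le1$. Differentiation under the expectation gives
\begin{equation}\label{chain}
DG_{i-1}(X_{i-1})=\E\big[DG_i(X_i)(I+A_i)\,\big|\,\G_{i-1}\big].
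\end{equation}
Hence $\lambda_i\le C\lambda_{i'}$ whenever $i\le i'$.

Recall Bessel's inequality: $|\E[\Phi N^*]|\le\|\Phi\|_2$ for a standard Gaussian vector $N$ and any random vector $\Phi$. Taking $i=j$ in \eqref{chain} and integrating by parts in $N_j$, we get $\lambda_{j-1}\le Ch^{-2}$.

Let $i<j$ with $v_i>0$. By duality and \eqref{mall},
$$\E\big[(G_i(X_i)-G_{i-1}(X_{i-1}))\Delta_i^*\,\big|\,\G_{i-1}\big]=\E\Big[DG_i(X_i)\int_{s_{i-1}}^{s_i}(I+\tilde A_r)dr\,\Big|\,\G_{i-1}\Big].$$
By Bessel's inequality, the left-hand side has $L^2$-norm at most $z_i\sqrt{v_i}$. Comparing with \eqref{chain}, we obtain $\lambda_{i-1}\le z_i/\sqrt{v_i}+Ch\lambda_i$.

Now let $l<l'\le j-1$ with $s_l<s_{l'}$. Some $i\in(l,l']$ with $v_i>0$ satisfies $z_i^2/v_i\le1/(s_{l'}-s_l)$. Therefore
\begin{equation}\label{boot}
\lambda_l\le C(s_{l'}-s_l)^{-1/2}+Ch\lambda_{l'} .
\end{equation}
Put $\ell=s_j-s_k\in[8h,1]$. Since all $v_i\le h$, there is $k'$ such that $s_{k'}-s_k\ge\ell/4$ and $s_{j-1}-s_{k'}\ge\ell/4$. Applying \eqref{boot} to $(k,k')$ and to $(k',j-1)$ gives $\lambda_k\le C\ell^{-1/2}+Ch^2\lambda_{j-1}\le C\ell^{-1/2}$.
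\end{proof}

\noindent\textbf{End of the proof of Lemma \ref{key}.} For $i\ge0$, let $k_i$ be the largest $k$ such that $s_j-s_k\ge2^{i+3}h$, with $k_i=0$ if there is none. Then $s_j-s_{k_i}\le(2^{i+3}+1)h$. At most $C\log n$ of the intervals $I_i=(s_{k_{i+1}},s_{k_i}]$ are nonempty. Those which are nonempty satisfy $s_j-s_{k_i}\ge8h$ and $|I_i|\le2(s_j-s_{k_i})$. We decompose
$$R_j=\E[R_j|\tau]+\int_{s_{k_0}}^{s_j}\zeta\,dB+\sum_i\int_{I_i}\zeta\,dB .$$
By orthogonality, the first two terms have $L^2$-norm at most $C\omega$. For the first one we use Lemma \ref{entropy} with $r=0$. For the second one we use Lemma \ref{strong}(a) on the cells $k_0<k\le j$, whose total variance is at most $9h$.

Let $I=(s_l,s_{l'}]$ be one of the nonempty $I_i$. Fix $\tau$ and take $g$ as in Lemma \ref{smooth}. By the Markov property, duality and \eqref{mall},
$$\E\Big\langle g(X_j),\int_I\zeta\,dB\Big\rangle=\E\Big\langle G_{l'}(X_{l'}),\int_I\zeta\,dB\Big\rangle=\E\big\langle DG_{l'}(X_{l'}),\mathsf K\big\rangle,$$
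where the matrix
$$\mathsf K=\sum_{l<k\le l'}\int_{s_{k-1}}^{s_k}\zeta_r\,(I+\tilde A_r)^*J_{k,l'}^*\,dr$$
does not depend on $g$. We apply Lemma \ref{smooth}, take the supremum over $g$, and then the $L^2$-norm in $\tau$. This gives
\begin{equation}\label{dual}
\Big\|\E\Big[\int_I\zeta\,dB\,\Big|\,X_j,\tau\Big]\Big\|_2\le C|I|^{-1/2}\|\mathsf K\|_2 .
\end{equation}
The part of $\mathsf K$ containing $\tilde A$ has norm at most $Ch\sqrt{|I|}\,\|R_j\|_2\le Ch^2M\sqrt{|I|}$. For the other part, set $\rho_k=\int_{s_l}^{s_k}\zeta_r\,dr$ and sum by parts:
$$\sum_{l<k\le l'}(\rho_k-\rho_{k-1})J_{k,l'}^*=\rho_{l'}+\sum_{l<k\le l'}\rho_{k-1}(J_{k,l'}A_k)^* .$$
The Jacobians depend on $\tau$, but the bounds \eqref{jac} are deterministic. Lemma \ref{kernel} therefore gives $\|\mathsf K\|_2\le C\omega\log n\sqrt{|I|}$. Summing \eqref{dual} over the intervals $I_i$, we obtain the bound $C\omega(\log n)^2$.\hfill$\square$

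\section{Proof of Theorem \ref{lower}}\label{prooflower}

We perturb a quadratic potential by many bumps whose random signs have a small bias. The stationary process crosses a large number of bumps, so that a draw from $\nu$ reveals the bias. An algorithm with few queries sees too few signs to find it. Lemma \ref{reduction} makes this precise, and we then construct the bumps for (a) and for (b).

\subsection{A family of potentials}

Write $z=(x,y)\in\R^{d-k}\times\R^k$ and let $\ell>0$. For each $i\le k$, consider a finite family of smooth functions $\psi_{i,e}\ge0$ on $\R^{d-k}$, indexed by $e$. We assume that $\sum_e\psi_{i,e}\le1$, that $\psi_{i,e}(0)=0$, and that for each $i$ a point belongs to at most $8$ of the supports. For signs $\xi_{i,e}\in\{-1,1\}$, set
$$g_i(x)=\sum_e\xi_{i,e}\psi_{i,e}(x),\qquad U_\xi(z)=\frac{|z|^2}2-\epsilon\ell^2\sum_{i=1}^k\sin(y_i/\ell)\,g_i(x),$$
and $g=(g_1,\dots,g_k)$. Let $\beta_0=1/(40\sqrt n)$. We draw $\beta$ uniformly in $\{-\beta_0,\beta_0\}^k$, and then independent signs with $\E[\xi_{i,e}|\beta]=\beta_i$. All of this is independent of $Z$, which we extend to negative times. Let
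$$(x_t^0,y_t^0)=\int_{-\infty}^te^{-(t-s)}dZ_s$$
be the stationary solution for $\epsilon=0$. With $\eta=10^{-3}$ and a numerical constant $C_0\ge1$, we take $\epsilon=\eta/(8C_0)$ and set $\Delta=\epsilon\ell\beta_0\sqrt k$. Consider the following conditions:
\begin{align*}
\mathbf{(H_1)}\quad&\|Dg\|\le C_0/\ell\ \text{ and }\ \Big\|\sum_iu_iD^2g_i\Big\|\le C_0/\ell^2\ \text{ for all }\xi\text{ and }u\in[-1,1]^k,\\
\mathbf{(H_2)}\quad&\E\Big|\int_{-\infty}^0e^tg(x_t^0)dt-\beta\Big|\le\eta\beta_0\sqrt k,\\
\mathbf{(H_3)}\quad&\Pb(\Theta>\eta\Delta)\le\eta,\quad\text{where }\Theta=|y_0^0|+\int_{-\infty}^0e^{t/2}|y_t^0|dt .
\end{align*}

\begin{lemma}\label{reduction}
Assume $\mathbf{(H_1)}$, $\mathbf{(H_2)}$ and $\mathbf{(H_3)}$. Then $U_\xi\in\mathcal U_d$ for all $\xi$. For every algorithm with $n$ queries, there is $\xi$ such that $\TV(\hat\nu,\nu)\ge1/3$ and $\W_p(\hat\nu,\nu)\ge3^{-1/p}\Delta/10$.
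\end{lemma}

\begin{proof}
We have $\nabla U_\xi(0)=0$, and $\mathbf{(H_1)}$ gives $\|D^2U_\xi-I\|\le(1+2C_0)\epsilon\le1/3$.

\emph{The invariant measure.} Set $y_t^1=\epsilon\ell\int_{-\infty}^te^{-(t-s)}g(x_s^0)ds$. The process $\Xi=(x^0,y^0+y^1)$ solves \eqref{sde} with the drift $\tilde b(z)=-z+(0,\epsilon\ell g(x))$. By $\mathbf{(H_1)}$,
$$|\nabla U_\xi(z)+\tilde b(z)|\le(C_0+1)\epsilon|y|\le\eta|y|/4 .$$
Let $X$ be the stationary solution for the drift $-\nabla U_\xi$. The difference $X-\Xi$ is bounded, so strong convexity gives
$$|X_0-\Xi_0|\le\frac\eta4\int_{-\infty}^0e^{t/2}|y_t^0+y_t^1|\,dt .$$
The $y$-component $\mathsf Y$ of $X_0$ thus satisfies
$$|\mathsf Y-\epsilon\ell\beta|\le|y_0^1-\epsilon\ell\beta|+\frac\eta4\int_{-\infty}^0e^{t/2}|y_t^1|dt+\Theta .$$
By $\mathbf{(H_2)}$ and stationarity, the sum of the first two terms has mean at most $2\eta\Delta$. Markov's inequality and $\mathbf{(H_3)}$ give
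\begin{equation}\label{truth}
\Pb\big(|\mathsf Y-\epsilon\ell\beta|>\Delta/10\big)\le0.03 .
\end{equation}

\emph{The algorithm.} The answer to a query $(x,y)$ is determined by the signs $\xi_{i,e}$ such that $x\in\operatorname{supp}\psi_{i,e}$. Fix $i$, and condition on the internal randomness of the algorithm and on the families $i'\ne i$. The output is then a function of at most $8n$ signs of family $i$. Listed in the order in which they are first read, and completed if necessary, these form $8n$ i.i.d.\ signs with mean $\beta_i$. The relative entropy between their laws for $\beta_i=\beta_0$ and $\beta_i=-\beta_0$ is
$$8n\beta_0\log\frac{1+\beta_0}{1-\beta_0}\le24n\beta_0^2 .$$
By Pinsker's inequality, the total variation distance is at most $0.1$. The $y$-component $\hat{\mathsf Y}$ of the output therefore satisfies $\Pb(\hat{\mathsf Y}_i\beta_i\le0)\ge0.45$. Let $F$ be the proportion of indices $i$ with $\hat{\mathsf Y}_i\beta_i\le0$. Then $|\hat{\mathsf Y}-\epsilon\ell\beta|\ge\Delta\sqrt F$, and
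\begin{equation}\label{algo}
\Pb\big(|\hat{\mathsf Y}-\epsilon\ell\beta|\ge\Delta/5\big)\ge\Pb(F\ge0.04)\ge\E F-0.04\ge0.41 .
\end{equation}

\emph{Conclusion.} For some value of $(\beta,\xi)$, the conditional probability of the event in \eqref{algo} exceeds that of the event in \eqref{truth} by at least $1/3$. This gives the bound in total variation. It also shows that, in any coupling of $\hat\nu$ and $\nu$, the two points are at distance at least $\Delta/10$ with probability at least $1/3$.
\end{proof}

To check $\mathbf{(H_2)}$, we introduce the weighted occupation times $T_{i,e}=\int_{-\infty}^0e^t\psi_{i,e}(x_t^0)dt$ and write
\begin{equation}\label{split}
\int_{-\infty}^0e^tg_i(x_t^0)dt-\beta_i=\sum_e(\xi_{i,e}-\beta_i)T_{i,e}-\beta_i\Big(1-\sum_eT_{i,e}\Big).
\end{equation}
The first sum has second moment at most $\sum_e\E T_{i,e}^2$. We also fix a smooth function $\psi\ge0$, supported in $[-3/4,3/4]$, with $\sum_{e\in\mathbb Z}\psi(\cdot-e)=1$.

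\subsection{Proof of assertion (a)}

In high dimension, the norm of $x^0$ is pushed up by the jumps and relaxes almost deterministically between them. We place the bumps on concentric shells.

Take $k=1$, and let $S$ be the subordinator attached to the first $d-1$ coordinates. Write $S_t=\varsigma t+\tilde S_t$, where $\tilde S$ is a nonzero pure jump subordinator. Define $\rho_t$, $r_t$ and $\kappa_t\ge0$ by
$$\rho_t=\int_{-\infty}^te^{-2(t-s)}dS_s=\frac\varsigma2+r_t,\qquad|x_t^0|=\sigma_{d-1}\sqrt{\rho_t}\,\kappa_t .$$
The process $r$ is stationary and positive, it solves $dr_t=-2r_tdt+d\tilde S_t$, and its law does not depend on $d$. Moreover,
\begin{equation}\label{conc}
\E(\kappa_t-1)^2\le\E(\kappa_t^2-1)^2\le2/(d-1).
\end{equation}
For Noise (I), this holds because $(d-1)\kappa_t^2$ is a chi-square variable. For Noise (C), \eqref{series} gives $x_t^0=\sigma_{d-1}\sum_sa_s\vartheta_s$, where the $a_s$ depend only on $S$ and $\sum a_s^2=\rho_t$. Then $\rho_t(\kappa_t^2-1)=\sum_{s\ne s'}a_sa_{s'}\langle\vartheta_s,\vartheta_{s'}\rangle$, whose second moment given $S$ is at most $2\rho_t^2/(d-1)$.

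\begin{lemma}\label{occ}
Let $c_1>0$. There is $C$ such that, for every compact interval $I\subset[2c_1,\infty)$,
$$\E\Big(\int_{-\infty}^0e^t1_I(r_t)dt\Big)^2\le C|I|\,\Pb(r_0\in I).$$
\end{lemma}

\begin{proof}
Let $u_I=\sup_r\E_r\int_0^\infty e^{-t}1_I(r_t)dt\le1$. By stationarity and the Markov property, the left-hand side equals
$$\int_0^\infty e^{-t}\,\Pb(r_0\in I,\,r_t\in I)\,dt\le u_I\,\Pb(r_0\in I).$$
By the strong Markov property, the supremum defining $u_I$ can be restricted to $r\in I$.

Let $T=\frac12\wedge\inf\{t:\tilde S_t>c_1t\}$. Since $\tilde S$ has no drift, $\tilde S_t/t\to0$ a.s.\ as $t\to0$ \cite[Chapter III]{Ber}, so $T>0$ a.s. For $r_0\in I$ and $t<T$,
$$r_t\le e^{-2t}r_0+\tilde S_t\le(1-t)r_0+c_1t\le r_0-c_1t .$$
The time spent in $I$ before $T$ is thus at most $|I|/c_1$. It follows that $u_I\le|I|/c_1+\E[e^{-T}]\,u_I$, and $\E[e^{-T}]<1$.
\end{proof}

Since $r_0>0$ a.s., we can fix $\sqrt{\varsigma/2}<R_1<R_2$ such that $\Pb(\sqrt{\rho_0}\notin(R_1,R_2))\le\eta/4$. This is where the jumps are needed. Let $N=K_1n$, with $K_1$ a large constant, and assume $d-1\ge N^3$. We take
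$$\ell=\sigma_{d-1}/N,\qquad\psi_e(x)=\psi(|x|/\ell-e),\quad e\in\mathbb Z\cap[R_1N,R_2N].$$
For $K_1$ large, $|x|\ge\ell$ on the supports. Each point lies in at most two of them, so $\mathbf{(H_1)}$ holds with a numerical constant $C_0$.

Call a time $t$ \emph{good} if $|\kappa_t-1|\le1/N$. By \eqref{conc}, a given time is bad with probability at most $2/N$. At a good time with $\sqrt{\rho_t}\in(R_1+C/N,R_2-C/N)$, we have $\sum_e\psi_e(x_t^0)=1$. Hence $\E(1-\sum_eT_e)\le\eta/2$ for $K_1$ large.

At a good time, $\psi_e(x_t^0)\ne0$ implies $|\sqrt{\rho_t}-e/N|\le C/N$. This means that $r_t$ belongs to an interval $I_e$ of length at most $C/N$. For $K_1$ large, these intervals lie in $[2c_1,\infty)$ with $c_1=(R_1^2-\varsigma/2)/4$, and each point belongs to at most $C$ of them. Let $T_e'$ be the contribution of the good times to $T_e$. By Lemma \ref{occ}, $\sum_e\E(T_e')^2\le C/N$. The bad times contribute at most $4/N$ to the $L^1$-norm of the first sum in \eqref{split}. Altogether,
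$$\E\Big|\int_{-\infty}^0e^tg(x_t^0)dt-\beta\Big|\le\frac C{\sqrt N}+\frac4N+\frac{\eta\beta_0}2 ,$$
which gives $\mathbf{(H_2)}$ once $K_1$ is fixed large enough.

Finally, $\Delta\ge c\,\sigma_dn^{-3/2}\ge c\sqrt d\,n^{-3/2}$. The law of $\Theta$ does not depend on $d$. This variable is a.s.\ finite, because $y^0$ is stationary and $\E\sup_{[0,1]}|y^0|^p<\infty$. Hence $\mathbf{(H_3)}$ and the condition $d-1\ge N^3$ both hold when $n\le c\,d^{1/3}$ with $c$ small. Lemma \ref{reduction} gives (a).\hfill$\square$

\begin{remark}
In this construction $\ell\ge1$, so that the derivatives of $U_\xi$ of each order $j\ge2$ are bounded as multilinear forms, uniformly in $d$. Assuming such bounds would therefore not improve the rate.
\end{remark}

\subsection{Proof of assertion (b)}

Here we use many observables, all of which are modified by each large jump of a coordinate.

Let $N$ be a power of $2$ in $[K_1n,2K_1n)$, with $K_1$ a large constant, and take $k=N$. Among the coordinates of $x$, choose $3N$ disjoint groups $G_{l,j}$, for $l\le3$ and $j\le N$, each of size $m=\lfloor(d-N)/(3N)\rfloor$. Set
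$$R=m^{1/\alpha},\qquad\ell=R/\sqrt N .$$
When $n\le c\,d^{2/(4+\alpha)}$, the ratio $m/N^{1+\alpha/2}$ can be made as large as we wish by taking $c$ small.

Let $\varphi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $(\varphi')^2\le C\varphi$. The square of a smooth step function has these properties. Let $H$ be an $N\times N$ Hadamard matrix, that is, $H_{ij}=\pm1$ and $HH^*=NI$. Define
$$w_{l,j}(x)=\exp\Big(-\sum_{s\in G_{l,j}}\varphi(x_s/R)\Big),\qquad\Phi_i(x)=\Big(\sum_{j=1}^NH_{ij}w_{l,j}(x)\Big)_{l\le3}\in\R^3,$$
$$\psi_{i,e}(x)=\prod_{l=1}^3\psi\big(\Phi_i^l(x)-e_l\big),\qquad e\in\mathbb Z^3\cap[-N,N]^3 .$$
For each $i$, we discard the at most $8$ indices $e$ for which $\psi_{i,e}(0)\ne0$.

\medskip
\noindent\emph{Condition $\mathbf{(H_1)}$.} Since $(\varphi')^2\le C\varphi$ and $te^{-t}$ is bounded, we have $|\nabla w_{l,j}|\le C/R$ and $\|D^2w_{l,j}\|\le C/R^2$. The groups are disjoint, so $\Phi=(\Phi_i)_{i\le N}$ satisfies $\|D\Phi\|\le C\sqrt N/R=C/\ell$. Now $g_i=f_i(\Phi_i)$, where the first two derivatives of $f_i$ are bounded by a numerical constant. This gives the bound on $Dg$. Furthermore,
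$$\sum_iu_iD^2g_i=D\Phi^*\operatorname{diag}(u_iD^2f_i)\,D\Phi+\sum_{l,j}\Big(\sum_iu_iH_{ij}\partial_lf_i\Big)D^2w_{l,j}.$$
The first term has norm at most $C/\ell^2$. The second is block diagonal, with norm at most $CN/R^2=C/\ell^2$. All these constants are numerical.

\medskip
\noindent\emph{Condition $\mathbf{(H_2)}$.} For a real random variable $V$, let $\mathcal Q(V;\lambda)=\sup_v\Pb(V\in[v,v+\lambda])$. The Kolmogorov--Rogozin inequality (see \cite{Ess}) states that, for independent $V_j$,
\begin{equation}\label{KR}
\mathcal Q\Big(\sum_jV_j;4\Big)\le C\Big(\sum_j\big(1-\mathcal Q(V_j;\tfrac12)\big)\Big)^{-1/2}.
\end{equation}
Let $t>0$ and write $x_t^0=e^{-t}x_0^0+\chi$. The coordinates of $x_0^0$ and $\chi$ are independent symmetric stable variables, with respective scales $\alpha^{-1/\alpha}$ and $((1-e^{-\alpha t})/\alpha)^{1/\alpha}$. Recall that $R^\alpha=m$. By the tail estimates for stable laws, a coordinate of $x_0^0$ or $x_t^0$ exceeds $R$ in modulus with probability at most $C/m$. A coordinate of $\chi$ exceeds $3R$ with probability at least $c(t\wedge1)/m$.

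Fix a group and let $w$ be the corresponding function. With probability at least $c$, all the coordinates of the group are bounded by $R$ at times $0$ and $t$. In that case $w(x_0^0)=w(x_t^0)=1$. With probability at least $c(t\wedge1)$, they are all bounded by $R$ at time $0$ and one coordinate of $\chi$ in the group exceeds $3R$. In that case $w(x_0^0)=1$ and $w(x_t^0)\le\exp(-1)<1/2$. It follows that
$$1-\mathcal Q\big(w(x_t^0)-w(x_0^0);\tfrac12\big)\ge c(t\wedge1),\qquad1-\mathcal Q\big(w(x_1^0);\tfrac12\big)\ge c .$$
The three components of $\Phi_i(x^0)$ are independent processes. Applying \eqref{KR} to each of them, we get
\begin{align*}
\Pb\big(|\Phi_i(x_t^0)-\Phi_i(x_0^0)|_\infty\le2\big)&\le C\big(N(t\wedge1)\big)^{-3/2},\\
\Pb\big(|\Phi_i(x_0^0)-\Phi_i(0)|_\infty\le2\big)&\le CN^{-3/2}.
\end{align*}
The second bound controls the discarded indices: $\E(1-\sum_eT_{i,e})^2\le CN^{-3/2}$. Since $\sum_e\psi_{i,e}(x)\psi_{i,e}(x')\le1_{\{|\Phi_i(x)-\Phi_i(x')|_\infty\le2\}}$, the first bound and stationarity give
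$$\sum_e\E T_{i,e}^2\le C\int_0^\infty e^{-t}\min\big(1,(N(t\wedge1))^{-3/2}\big)dt\le\frac CN .$$
By \eqref{split}, the left-hand side of $\mathbf{(H_2)}$ is at most $C\sqrt{k/N}$. This is less than $\eta\beta_0\sqrt k$ once $K_1$ is fixed large enough.

\medskip
\noindent\emph{Condition $\mathbf{(H_3)}$.} The vector $y_t^0$ is distributed as $\alpha^{-1/\alpha}Z_1$ in dimension $N$. As $\alpha>1$, \eqref{condvar} gives $\E\Theta\le CN^{1/\alpha}$. On the other hand,
$$\Delta=\epsilon\beta_0R\ge c\,m^{1/\alpha}N^{-1/2}=c\,N^{1/\alpha}\big(m/N^{1+\alpha/2}\big)^{1/\alpha}.$$
Markov's inequality yields $\mathbf{(H_3)}$ when $m/N^{1+\alpha/2}$ is large. Since $\Delta\ge c\,d^{1/\alpha}n^{-1/2-1/\alpha}$, Lemma \ref{reduction} gives (b).\hfill$\square$

\section{An additional result}\label{additional}

The result of \cite{OAI} is stated in total variation. For rotation invariant stable noise, we now show that the exponent $1/3$ of Theorem \ref{lower}(a) is also attained for this distance.

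\begin{theorem}\label{tv}
Consider Noise \textnormal{(I)} with an $\alpha/2$-stable subordinator, $\alpha\in(1,2)$. Assume \textnormal{(L)}, and \textnormal{(E)} with $p=1$. For every $n\ge2$, there is an algorithm using at most $Cn\log n$ evaluations of $b$ whose output satisfies
$$\TV(\hat\nu,\nu)\le C\sqrt d\,n^{-3/2}(\log n)^{7/2}.$$
Consequently, for any fixed accuracy in $(0,1/3)$, the worst-case cost of sampling $\nu$ in total variation lies between $c\,d^{1/3}$ and $C\,d^{1/3}(\log d)^{10/3}$ for large $d$, the lower bound being valid on $\mathcal U_d$.
\end{theorem}

\begin{proof}
We first recall a smoothing estimate (compare \cite{Zha,WW}): for $t\le1$,
\begin{equation}\label{reg}
\TV(\mu P_t,\mu'P_t)\le Ct^{-1/\alpha}\,\W_1(\mu,\mu').
\end{equation}
Let us check that $C$ does not depend on $d$. We condition on $S$. By lower semicontinuity of $\TV$, we may assume that $S$ is a step function. Run two solutions from $x$ and $x'$ with the same noise, and set $\lambda=e^L|x-x'|/S_t$. At each Gaussian increment of variance $w$, shift the increment of the second solution by $\lambda w$ towards the first one, or by less if this makes them meet. The flow expands distances by a total factor of at most $e^L$, so they have met by time $t$. The shifts cost a relative entropy of at most $\lambda^2S_t/2$. By Pinsker's inequality, the conditional laws at time $t$ are within $e^L|x-x'|/(2\sqrt{S_t})$ in total variation. Since $\E S_t^{-1/2}=Ct^{-1/\alpha}$, \eqref{reg} follows.

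Let $Q_{n,t}$ be the kernel of Scheme (M) on an interval of length $t\le1$, and let $\Pi_t$ be the kernel $x\mapsto\Law(x+Z_t)$. Write $m(\mu)=\sqrt d+\int|x|\mu(dx)$. Proposition \ref{block}(b), applied to the drift $tb$, and Gronwall's lemma give respectively
\begin{equation}\label{short}
\W_1(\mu Q_{n,t},\mu P_t)\le C\delta_nt^{1/\alpha}m(\mu),\qquad\W_1(\mu\Pi_t,\mu P_t)\le Ct\,m(\mu).
\end{equation}
Let $t_j=2^{-j}$, and let $J$ be the first integer such that $t_J^{1-1/\alpha}\le n^{-3/2}$. Then $J\le C\log n$. Define
$$\mu_0=\bar\nu_n,\qquad\mu_j=\mu_{j-1}Q_{n,t_j}\ \text{ for }j\le J,\qquad\mu_j=\mu_{j-1}\Pi_{t_j}\ \text{ for }j>J.$$
The algorithm returns a draw from $\hat\nu=\mu_J\Pi_{t_J}$, which costs at most $Cn\log n$ evaluations.

By \eqref{short}, $m(\mu_j)\le(1+Ct_j^{1/\alpha})m(\mu_{j-1})$, so that $\sup_jm(\mu_j)\le C\sqrt d$. Since $P_{t_{j-1}}=P_{t_j}P_{t_j}$, \eqref{reg} and \eqref{short} give
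$$\TV(\mu_jP_{t_j},\mu_{j-1}P_{t_{j-1}})\le\begin{cases}C\sqrt d\,\delta_n&\text{if }j\le J,\\ C\sqrt d\,t_j^{1-1/\alpha}&\text{if }j>J.\end{cases}$$
Theorem \ref{upper} and \eqref{reg} also give $\TV(\mu_0P_1,\nu)\le C\sqrt d\,\delta_n$. Summing these bounds, we find $\TV(\mu_jP_{t_j},\nu)\le C\sqrt d\,\delta_n\log n$ for all $j$. For $j\ge J$ we have $\mu_j\Pi_{t_j}=\hat\nu$, so $\mu_jP_{t_j}\to\hat\nu$ weakly by \eqref{short}. The lower semicontinuity of $\TV$ gives the announced bound. The last assertion follows from it and from Theorem \ref{lower}(a).
\end{proof}

\begin{remark}
We do not know whether a logarithmic factor is needed for Noise (I). For Noise (C), the dimension-free rate is determined above, but the exponent of $d$ at a fixed absolute accuracy is not. For $\alpha\in(1,2)$, Theorems \ref{upper} and \ref{lower} place it between $2/(4+\alpha)$ and $2/(2+\alpha)$.
\end{remark}

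\end{document}
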